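\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Lg}{\mathsf{L}}

\begin{document}
\title{Capacity Region of the Two-User Gaussian Interference Channel with Noisy Channel-Output Feedback to Within One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the capacity region of the real two-user Gaussian interference channel with noisy channel-output feedback (G-IC-NF) is determined to within one bit per user, for all values of its six parameters. The smallest gap previously known was $4.4$ bits. The achievable region comes from a single explicit power allocation. The converse uses side information whose noise is independent of the noise seen by the encoders. For perfect feedback, the gap is further reduced to half a bit. This halves the gap of Suh and Tse and matches the gap of Etkin, Tse and Wang for the channel without feedback. The second result combines a converse based on the entropy power inequality with a scheme in which one transmitter quantizes the interference and noise at its own receiver. Whether half a bit holds at every feedback noise level is left open.
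\end{abstract}

\section{Introduction}

Channel-output feedback can enlarge the capacity region of the Gaussian interference channel (G-IC) by an amount that grows without bound with the signal-to-noise ratio \cite{ST}. A transmitter that observes the output of its receiver learns part of the signal of the other transmitter. It can then relay this part, or help its own receiver to remove it.

The exact capacity region is unknown, and progress is measured by the gap between an achievable region and a converse region, taken uniformly over the channel parameters. The reference point is the channel without feedback, for which Etkin, Tse and Wang \cite{ETW} showed that the Han--Kobayashi scheme \cite{HK} is within half a bit of capacity. All gaps are quoted per user and per real dimension, so they double for complex channels. With feedback, the known gaps depend on the model of the feedback link.

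\subsection{Perfect Feedback}
With perfect feedback (PF), each transmitter observes the past outputs of its receiver exactly. Suh and Tse \cite{ST} determined the capacity region to within one bit, that is, two bits per complex channel use. They obtained half a bit for the symmetric rate of the symmetric channel. Other arrangements of noiseless feedback links are studied in \cite{Sahai}.

\subsection{Rate-Limited and Intermittent Feedback}
The feedback link is a bit pipe of finite capacity in \cite{Vahid} and an erasure channel in \cite{Karakus}. The schemes in \cite{Vahid,Karakus,Zaidi} quantize the feedback signal and forward its description.

\subsection{Noisy Feedback}
With noisy feedback (NF), each transmitter observes a scaled copy of the output of its receiver in Gaussian noise \cite{GK}. Le, Tandon, Motani and Poor \cite{Le} obtained a constant gap for the symmetric channel. Quintero, Perlaza, Esnaola and Gorce \cite{QPEG} removed the symmetry assumption and obtained a gap of $4.4$ bits, which appears to be the best result to date. Related bounds for cooperating transmitters are given in \cite{PV,YT,Cardone}.

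\subsection{Contributions}
Two results are proved, both for the entire capacity region and for all channel parameters.
\begin{center}
\begin{tabular}{lcc}
\hline
Feedback & Previous gap & This paper\\
\hline
Noisy, arbitrary noise levels & $4.4$ \cite{QPEG} & $1$ (Theorem~\ref{ThGap})\\
Perfect & $1$ \cite{ST} & $1/2$ (Theorem~\ref{ThGapPF})\\
\hline
\end{tabular}
\end{center}

For NF, the code has the layered structure of \cite{YT,Le,QPEG}. The improvement comes from the power allocation, from new converse bounds, and from comparing each achievable inequality with a converse bound selected according to the feedback noise. For PF, both the scheme and the converse of \cite{ST} are strengthened. No result of \cite{QPEG} or \cite{ST} is assumed in the proofs.

The natural goal is half a bit at every feedback noise level. It is now attained at both ends of the range, but it is not proved here for intermediate noise levels.

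\subsection{Organization of the paper}
Sections~\ref{SecNot} and~\ref{SecProb} fix the notation and the model. Section~\ref{SecNF} states the results for NF, and Section~\ref{SecPF} those for PF. Section~\ref{SecConc} discusses what remains open. The proofs are in the appendices.

\section{Notation}\label{SecNot}
Logarithms are in base $2$, $\Lg(x)=\frac12\log x$, and $(x)^+=\max(x,0)$. A rate $R_i\geqslant0$ is often represented by $r_i=2^{2R_i}\geqslant 1$. The index $i$ ranges over $\{1,2\}$, and $j$ is always the other index. The first $k$ terms of a sequence are denoted by $X^k$, and a full block of length $N$ by $\bs X$.

\section{Problem Formulation}\label{SecProb}
The model is that of \cite{QPEG}. The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. At channel use $k$, receiver $i$ observes
\[
Y_{i,k}=\overrightarrow{h}_{ii}X_{i,k}+h_{ij}X_{j,k}+Z_{i,k}.
\]
After a finite delay of at least one channel use, transmitter $i$ observes $\overleftarrow{h}_{ii}Y_{i,k}+\overleftarrow{Z}_{i,k}$. The coefficients are non-negative, all noises are independent and $\mathcal N(0,1)$, and each input has average power at most one. Each input symbol is a function of the corresponding message and of the feedback received so far. The capacity region $\mathcal C$ is the closure of the set of rate pairs for which both error probabilities can be made to vanish.

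The channel is described by the six parameters
\[
s_i=\overrightarrow{h}_{ii}^2=\overrightarrow{\mathrm{SNR}}_i,\qquad b_i=h_{ji}^2=\mathrm{INR}_{ji},\qquad n_i=1+\overleftarrow{h}_{jj}^{-2}.
\]
Note that $b_i$ is the interference \emph{caused} by user $i$. Define
\begin{equation}\label{EqST}
S_{i,k}=\sqrt{b_i}X_{i,k}+Z_{j,k},\qquad T_{i,k}=S_{i,k}+\tilde Z_{i,k},
\end{equation}
where $\tilde Z_{i,k}=\overleftarrow{Z}_{j,k}/\overleftarrow{h}_{jj}$ has variance $n_i-1$. Then $Y_{i,k}=\sqrt{s_i}X_{i,k}+S_{j,k}$. Since transmitter $j$ knows its own input, its feedback is equivalent to $T_{i,k}$. The whole range $n_i\in[1,\infty]$ is allowed, where $n_i=1$ is a perfect link and $n_i=\infty$ is an absent link.

\begin{definition}[Gap \cite{QPEG}]
Regions $\underline{\mathcal C}\subseteq\mathcal C\subseteq\overline{\mathcal C}$ approximate $\mathcal C$ to within $\xi$ bits if $\big((R_1-\xi)^+,(R_2-\xi)^+\big)\in\underline{\mathcal C}$ whenever $(R_1,R_2)\in\overline{\mathcal C}$.
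\end{definition}

The following abbreviations are used throughout, with $\rho\in[0,1]$:
\[
\Sigma_i=1+s_i+b_j,\qquad M_i(\rho)=\Sigma_i+2\rho\sqrt{s_ib_j},\qquad w=1-\rho^2,\qquad u_i=\frac{b_i}{n_i},\qquad \hat s_i=\frac{s_i}{1+b_i}.
\]

\section{Gaussian Channels with Noisy Feedback}\label{SecNF}

\subsection{An Achievable Region for the Two-User G-IC-NF}
Define the constants
\[
c_i=1+\frac{u_i}{2},\qquad g_i=\frac{1+b_i}{2+b_i},\qquad e_i=\frac{s_i}{2+b_i},\qquad E_i=c_1c_2+\frac{c_ib_j}{2}+\frac{c_js_i}{2},
\]
\[
A_i=\frac{\min(\Sigma_i,E_i)}{2g_j},\qquad B_i=1+\frac{e_i}{2g_j},\qquad C_i=c_i+\frac{s_i}{4g_j},\qquad D_i=\frac{c_j(1+e_i)+b_j/2}{2g_j}.
\]

\begin{theorem}\label{ThAch}
The capacity region contains every rate pair that satisfies, for both $i$,
\begin{subequations}\label{EqIn}
\begin{align}
r_i&\leqslant\min(A_i,C_i),\label{EqIn1}\\
r_1r_2&\leqslant A_iB_j,\label{EqIn2}\\
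r_1r_2&\leqslant D_1D_2,\label{EqIn3}\\
r_i^2r_j&\leqslant A_iB_iD_j.\label{EqIn4}
\end{align}
\end{subequations}
It also contains every pair with $R_j=0$ and $r_i\leqslant\min(A_i,C_i)$.
\end{theorem}

The proof is in Appendix~\ref{AppAch}. Each message has a part decoded by both receivers and by the other transmitter, a part decoded by the receivers only, and a private part. The first part receives the power that allows it to carry $\Lg(1+u_i/2)$ bits over a feedback path of capacity $\Lg(1+u_i)$. The inputs are uncorrelated, and no parameter is left to optimize.

\subsection{A Converse Region for the Two-User G-IC-NF}
Define
\[
G_i=1+\frac{u_i}{2+b_i},\qquad \nu_i=\frac{1+wu_i}{1-1/n_i},\qquad \overline D_i=1+wb_j+\hat s_i\nu_j .
\]

\begin{theorem}\label{ThConv}
For every $(R_1,R_2)\in\mathcal C$ there exists $\rho\in[0,1]$ such that, for both $i$,
\begin{subequations}\label{EqOut}
\begin{align}
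r_i&\leqslant\min\big(M_i(\rho),\,1+w(s_i+u_i)\big),\label{EqOut1}\\
r_1r_2&\leqslant M_i(\rho)(1+\hat s_j),\label{EqOut2}\\
r_1r_2&\leqslant\overline D_1\overline D_2,\label{EqOut3}\\
r_i^2r_j&\leqslant M_i(\rho)(1+\hat s_i)\frac{G_j}{g_j^2}\big(1+b_i+e_j\nu_i\big).\label{EqOut4}
\end{align}
\end{subequations}
A bound that contains $\nu_i$ is omitted when $n_i=1$.
\end{theorem}

The proof is in Appendix~\ref{AppConv}. The difficulty is that an encoder can retransmit the noise it observes, so side information that contains this noise is correlated with later inputs. The proof therefore splits $S_i$ into $T_i$ and a component whose noise no encoder ever observes.

\subsection{Connections with Previous Results}
The bounds \eqref{EqOut1} are cut-set bounds, and \eqref{EqOut2} follows from the bound of \cite{ST}. The bound \eqref{EqOut3} adapts the argument of Prabhakaran and Viswanath \cite{PV}, in which the two transmitters are conditionally independent given everything they have overheard. Independent copies of the interference were used as side information by Telatar and Tse \cite{TT}. The three-receiver structure of \eqref{EqOut4} appears in \cite{Sahai,Cardone,Le,QPEG}, with different side information. Decoding the interfering common message non-uniquely, as in Theorem~\ref{ThAch}, is due to \cite{CMG}.

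\subsection{A Gap Between the Achievable Region and the Converse Region}
\begin{theorem}\label{ThGap}
For all $s_i,b_i\geqslant0$ and all $n_i\in[1,\infty]$, the regions of Theorems~\ref{ThAch} and~\ref{ThConv} approximate the capacity region of the G-IC-NF to within $1$ bit.
\end{theorem}

The proof is in Appendix~\ref{AppGap}.

\section{Gaussian Channels with Perfect Feedback}\label{SecPF}
In this section, $n_1=n_2=1$.

\subsection{An Achievable Region for the Two-User G-IC-PF}
\begin{theorem}\label{ThAchPF}
Let $0\leqslant p_i\leqslant q_i\leqslant1$, $0<v\leqslant1$ and $0\leqslant\rho_0\leqslant\sqrt{(1-q_1)(1-q_2)}$. Put
\[
\beta_1=\frac{1+b_1q_1}{1+b_1p_1},\qquad \beta_2=v\,\frac{1+b_2q_2}{1+b_2p_2},
\]
and assume that $\beta_2\geqslant1$. Then the capacity region contains every rate pair that satisfies
\begin{subequations}\label{EqPF}
\begin{align}
r_1&\leqslant\beta_1\Big(1+\frac{s_1p_1}{1+b_2p_2}+(1-v)b_1p_1\Big),\label{EqPF1}\\
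r_2&\leqslant\beta_2\Big(1+s_2p_2\Big(\frac1v-\frac{b_1p_1}{1+b_1p_1}\Big)\Big),\label{EqPF2}\\
r_i(1+b_jq_j)&\leqslant M_i(\rho_0),\qquad i\in\{1,2\}.\label{EqPF3}
\end{align}
\end{subequations}
The same holds with the two users exchanged.
\end{theorem}

The proof is in Appendix~\ref{AppAch}. Transmitter $2$ quantizes the private signal of user $1$ together with the noise at receiver $2$, and both receivers decode the description. It lowers the effective noise at receiver $2$, and it gives receiver $1$ a second observation of its private codeword.

\subsection{A Converse Region for the Two-User G-IC-PF}
\begin{theorem}\label{ThConvPF}
For every $(R_1,R_2)\in\mathcal C$ there exist $\rho\in[0,1]$ and $x_1,x_2\in[0,1-\rho^2]$ such that, for both $i$,
\begin{equation}\label{EqOutPF}
r_i\leqslant1+(s_i+b_i)x_i,\qquad r_i(1+b_jx_j)\leqslant M_i(\rho).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{AppConv}.

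\subsection{Connections with Previous Results}
For $v=1$ there is no quantization, and the scheme is the decode-and-forward scheme of \cite{ST}. The quantization step is the compress-and-forward technique of \cite{CEG}, applied to feedback as in \cite{Vahid,Karakus,Zaidi} and decoded backward as in \cite{HouKramer}. Eliminating $x_1$ and $x_2$ from \eqref{EqOutPF} recovers the bounds of \cite{ST}. Keeping them shows that a user cannot have a positive rate without reducing the power available at the other receiver. Costa \cite{Costa} used entropy power inequalities for the same purpose without feedback.

\subsection{A Gap Between the Achievable Region and the Converse Region}
\begin{theorem}\label{ThGapPF}
For all $s_i,b_i\geqslant0$, the regions of Theorems~\ref{ThAchPF} and~\ref{ThConvPF} approximate the capacity region of the G-IC-PF to within $1/2$ bit.
\end{theorem}

The proof is in Appendix~\ref{AppGapPF}.

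\subsection{Complex Channel Coefficients}
The proofs also cover the model of \cite{ST}, with arbitrary complex coefficients and circularly symmetric noise, after three changes. First, $\Lg(x)$ becomes $\log x$ and $r_i$ becomes $2^{R_i}$. Second, the entropy power inequality is applied in two real dimensions. Third, in Section~\ref{SecPF}, the term $2\sqrt{s_ib_j}$ in $M_i$ becomes $H_i=2\sqrt{s_ib_j}\cos\theta_i$. Here $\theta_i$ is determined by the channel phases and the phase of the input correlation in the converse, and the scheme uses that same correlation phase. Appendix~\ref{AppGapPF} uses only $|H_i|\leqslant2\sqrt{s_ib_j}$. The gaps are then two bits for NF and one bit for PF, per complex channel use.

\section{Concluding Remarks}\label{SecConc}
The capacity region of the G-IC-NF has been approximated to within one bit (Theorem~\ref{ThGap}), and to within half a bit when the feedback is perfect (Theorem~\ref{ThGapPF}).

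A gap of half a bit for all $(n_1,n_2)$ remains open, and it cannot be reached by a finer analysis of Theorem~\ref{ThAch}. Indeed, if $n_1=\infty$ and $s_1,b_2\to\infty$, then $(1+s_1)/C_1\to4$, although $r_1=1+s_1$ is achievable. The power allocation must therefore depend on the target rates, as it does in Theorem~\ref{ThGapPF}. It is not claimed that either constant is the smallest attainable with other bounds.

\appendices

\section{Proof of Achievability}\label{AppAch}
Both schemes use $\tau$ blocks of length $N$, with $N\to\infty$ and then $\tau\to\infty$. Codebooks are independent across blocks, and the feedback delay is absorbed by idle symbols between blocks. Error events are bounded with the covering, packing and Markov lemmas, and Gaussian alphabets are handled by the usual quantization argument \cite{EK}. Since $\mathcal C$ is closed, rates and powers may be reduced slightly, so the conditions are written as non-strict inequalities. A receiver whose rate is zero decodes nothing.

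\subsection{Proof of Theorem~\ref{ThAch}}
\textbf{Codebook Generation}: Split $R_i=R_{i,C1}+R_{i,C2}+R_{i,P}$. The \emph{state} of block $t$ is the pair of $C1$ indices of block $t-1$. For each value of the state, draw independently a three-layer superposition codebook for each user. The input is $X_i=U_i+V_i+X_{i,P}$, where the three terms carry the $C1$, $C2$ and $P$ indices. They are independent and Gaussian, with variances
\[
1-\frac1{2c_i},\qquad \frac1{2c_i}-\frac1{2+b_i},\qquad \frac1{2+b_i}.
\]
These are non-negative because $2c_i=2+u_i\leqslant2+b_i$. The first state and the $C1$ indices of the last block are fixed.

\textbf{Encoding}: After each block, transmitter $j$ decodes the $C1$ index of user $i$ from $\bs T_i$. This succeeds if
\begin{equation}\label{EqTx}
R_{i,C1}\leqslant I(U_i;T_i)=\Lg\Big(\frac{1+u_i}{1+u_i/(2+u_i)}\Big)=\Lg(c_i).
\end{equation}
Both transmitters then know the next state.

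\textbf{Decoding}: Receiver $i$ decodes backward, so it knows both $C1$ indices of the current block. It looks for the unique state and own $C2$ and $P$ indices whose codewords are jointly typical with $\bs Y_i$ for \emph{some} $C2$ index of user $j$. The private signal of user $j$ and the noise have total power $1+b_j/(2+b_j)=2g_j$.

\textbf{Error Probability Analysis}: A wrong state is excluded if
\begin{equation}\label{EqE1}
R_i+R_{j,C1}+R_{j,C2}\leqslant\Lg\big(\Sigma_i/(2g_j)\big).
\end{equation}
Suppose that the state is right and the own $C2$ index is wrong. According to whether the $C2$ index of user $j$ is right or wrong, the conditions are
\begin{equation}\label{EqE2}
R_{i,C2}+R_{i,P}\leqslant\Lg(C_i/c_i),\qquad R_{i,C2}+R_{i,P}+R_{j,C2}\leqslant\Lg\big(E_i/(2g_jc_1c_2)\big).
\end{equation}
If the state and the own $C2$ index are right and the own $P$ index is wrong, the conditions are
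\begin{equation}\label{EqE3}
R_{i,P}\leqslant\Lg(B_i),\qquad R_{i,P}+R_{j,C2}\leqslant\Lg(D_i/c_j).
\end{equation}
An index of rate zero cannot be wrong. Hence, \eqref{EqE2} is needed only if $R_{i,C2}>0$, and \eqref{EqE3} only if $R_{i,P}>0$. The second inequality of each pair is needed only if, in addition, $R_{j,C2}>0$.

\textbf{Choice of the Rate Split}: Suppose that $K_1,K_2\geqslant0$ satisfy, for each $i$ with $R_i>0$,
\begin{equation}\label{EqK}
R_i\leqslant\Lg(C_i),\quad R_i+K_j\leqslant\Lg(A_i),\quad R_i-K_i\leqslant\Lg(B_i),\quad R_i-K_i+K_j\leqslant\Lg(D_i).
\end{equation}
Set $R_{i,C1}=\min(K_i,R_i,\Lg(c_i))$ and $R_{i,C1}+R_{i,C2}=\min(K_i,R_i)$. If $R_{i,C2}>0$, then $R_{i,C1}=\Lg(c_i)$ and $R_{i,C2}\leqslant K_i-\Lg(c_i)$. If $R_{i,P}>0$, then $R_{i,P}=R_i-K_i$. Thus, \eqref{EqK} implies every needed condition in \eqref{EqTx}--\eqref{EqE3}.

It remains to find $K_1$ and $K_2$. Note that $D_i\geqslant B_i\geqslant1$, because $1+b_j/2\geqslant2g_j$. If $R_j=0$ and $r_i\leqslant\min(A_i,C_i)$, take $K_j=0$ and $K_i=R_i$. If \eqref{EqIn} holds, take
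\[
K_i^0=\big(R_i-\Lg(B_i)\big)^+,\qquad K_i=\max\big(K_i^0,\;R_i-\Lg(D_i)+K_j^0\big).
\]
The first and third inequalities in \eqref{EqK} are immediate, and so is the fourth when $K_j=K_j^0$. When $K_j\neq K_j^0$, \eqref{EqIn3} gives
\[
R_i+K_j-\Lg(D_i)=R_1+R_2-\Lg(D_1D_2)+K_i^0\leqslant K_i .
\]
Finally, $K_j$ is one of $0$, $R_j-\Lg(B_j)$, $R_j-\Lg(D_j)$ and $R_1+R_2-\Lg(B_iD_j)$. The second inequality therefore follows from \eqref{EqIn1}, \eqref{EqIn2}, \eqref{EqIn4} and $D_j\geqslant B_j$. This completes the proof of Theorem~\ref{ThAch}.

\subsection{Proof of Theorem~\ref{ThAchPF}}
Let $X_i=Q_i+U_i+X_{i,P}$, with Gaussian terms of variances $1-q_i$, $q_i-p_i$ and $p_i$. The pair $(Q_1,Q_2)$ has covariance $\rho_0$, and all other terms are independent. Define
\[
S=\sqrt{b_1}X_{1,P}+Z_2,\qquad \hat S=S+\hat Z,
\]
where $\hat Z$ is independent Gaussian noise of variance $v/(1-v)$. If $v=1$, then $\hat S$ is omitted. Note that $I(\hat S;S)-I(\hat S;X_{1,P})=\Lg(1/v)$.

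Split $R_i=R_{i,C}+R_{i,P}$, with $R_{i,C}=\min(R_i,\Lg(\beta_i))$. Let $m_{i,t}$ be the common index of user $i$ in block $t$. Let $\ell_t$ be a quantization index of rate slightly above $I(\hat S;S)$, randomly binned at a rate slightly above $\Lg(1/v)$. By continuity, a value $v<1$ may be increased slightly to accommodate these margins.

\textbf{Codebook Generation}: The state of block $t$ is $(m_{1,t-1},m_{2,t-1},\ell_{t-2})$, where indices before the first block are fixed. For each value of the state, draw independently:
\begin{itemize}
\item one pair $(\bs Q_1,\bs Q_2)$;
\item codewords $\bs U_1$ indexed by $m_{1,t}$, and codewords $\bs U_2$ indexed by $m_{2,t}$ and the bin of $\ell_{t-1}$;
\item private codewords $\bs X_{1,P}$ and $\bs X_{2,P}$;
\item quantization codewords $\hat{\bs S}$ indexed by $\ell_t$.
\end{itemize}

\textbf{Encoding}: After block $t$, transmitter $2$ decodes $m_{1,t}$ from $\bs S_1$, which is possible because $R_{1,C}\leqslant\Lg(\beta_1)$. It subtracts the known terms to obtain $\bs S$, and chooses $\ell_t$ so that $\hat{\bs S}$ is jointly typical with $\bs S$.

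Transmitter $1$ decodes $m_{2,t}$ and the bin of $\ell_{t-1}$ from $\bs S_2$, which is possible because
\[
R_{2,C}+\Lg(1/v)\leqslant\Lg\Big(\frac{1+b_2q_2}{1+b_2p_2}\Big).
\]
It recovers $\ell_{t-1}$ from the bin, using its private codeword of block $t-1$ as side information. Both transmitters then know the state of block $t+1$.

The indices $m_{i,\tau}$ are fixed. If $v<1$, then $b_2>0$, and $(\ell_{\tau-1},\ell_\tau)$ is delivered in $O(N)$ extra channel uses, independently of $\tau$. Transmitter $2$ sends it to receiver $1$, and hence to transmitter $1$. One of the transmitters then sends it to receiver $2$, unless $s_2=b_1=0$, in which case $R_2=0$.

\textbf{Decoding}: When it decodes block $t$ backward, receiver $i$ knows $m_{1,t}$, $m_{2,t}$, $\ell_{t-1}$ and $\ell_t$. It looks for the unique state and private index for which $(\bs Q_1,\bs Q_2,\bs U_1,\bs U_2,\bs X_{i,P},\hat{\bs S},\bs Y_i)$ is jointly typical. The true tuple is typical by the Markov lemma.

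\textbf{Error Probability Analysis}: Write $\Upsilon=(Q_1,Q_2,U_1,U_2)$. If only the private index is wrong, the condition is $R_{i,P}\leqslant I(X_{i,P};Y_i,\hat S|\Upsilon)$.
\begin{itemize}
\item For $i=1$, the observations $Y_1$ and $\hat S$ have independent noises and signal-to-noise ratios $s_1p_1/(1+b_2p_2)$ and $(1-v)b_1p_1$.
\item For $i=2$, the disturbance in $Y_2$ is $S$, and $1/\mathrm{Var}(S|\hat S)=\frac1{1+b_1p_1}+\frac{1-v}{v}=\frac1v-\frac{b_1p_1}{1+b_1p_1}$.
\end{itemize}
These two conditions follow from \eqref{EqPF1} and \eqref{EqPF2}.

If the state is wrong, all codewords, including $\hat{\bs S}$, come from an independent codebook. The condition is
\[
R_i+R_{j,C}+I(\hat S;S)\leqslant I(\Upsilon,X_{i,P};Y_i)+I(\hat S;\Upsilon,X_{i,P},Y_i).
\]
The first term on the right is $\Lg\big(M_i(\rho_0)/(1+b_jp_j)\big)$. The second is $I(\hat S;X_{1,P})$ for $i=1$, and $I(\hat S;S)$ for $i=2$. Since $R_{j,C}\leqslant\Lg(\beta_j)$, both conditions follow from \eqref{EqPF3}. This completes the proof of Theorem~\ref{ThAchPF}.

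\section{Proof of Theorems~\ref{ThConv} and~\ref{ThConvPF}}\label{AppConv}
Consider a sequence of codes with vanishing error probability. The vanishing terms in Fano's inequality are omitted. It suffices to allow $X_{i,k}$ to be any function of $(W_i,T_j^{k-1})$. It also suffices to treat finite $n_i$, since improving a feedback link cannot reduce $\mathcal C$ and the bounds are continuous at $n_i=\infty$.

Let $\rho'=\frac1N\sum_k\mathbb E[X_{1,k}X_{2,k}]$ and $\rho=|\rho'|$. Pass to a subsequence along which $\rho'$, and the numbers $x_i$ defined below, converge. The time-averaged second-moment matrix of the inputs is dominated by $\left(\begin{smallmatrix}1&\rho'\\ \rho'&1\end{smallmatrix}\right)$.

A conditional entropy of noisy linear observations of the inputs is at most its value for Gaussian inputs, and this value is concave and increasing in the second-moment matrix. Time averages of such terms are therefore bounded by their values for Gaussian inputs with the above covariance. This step is called \emph{Gaussian evaluation}. Finally, define
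\[
\Phi_i=\frac1N\sum_k\Big[h(S_{i,k}|W_j,S_i^{k-1},T_i^{k-1})-h(Z_{j,k})\Big]\geqslant0 .
\]
Each bound is proved for one labeling of the users.

\textbf{Proof of \eqref{EqOut1} and \eqref{EqOut2}}: The pair $(W_1,T_2^{k-1})$ determines $X_1^k$. Hence,
\[
h(Y_{1,k}|W_1,Y_1^{k-1})\geqslant h(S_{2,k}|W_1,S_2^{k-1},T_2^{k-1}),
\]
and $NR_1\leqslant h(\bs Y_1)-h(\bs Y_1|W_1)$ gives
\begin{equation}\label{EqA}
R_1+\Phi_2\leqslant\Lg(M_1(\rho)).
\end{equation}
Next, let $\mathcal G_k=(W_2,Y_1^{k-1},S_1^{k-1},T_1^{k-1})$, which determines $X_{2,k}$. The chain rule applied to $I(W_1;\bs Y_1,\bs S_1,\bs T_1|W_2)$ gives
\begin{equation}\label{EqG}
R_1\leqslant\frac1N\sum_kI(X_{1,k};Y_{1,k},S_{1,k}|\mathcal G_k),\qquad \frac1N\sum_kI(X_{1,k};S_{1,k}|\mathcal G_k)\leqslant\Phi_1 .
\end{equation}
Gaussian evaluation of $h(\sqrt{s_1}X_{1,k}+Z_{1,k}|S_{1,k})$ then yields
\begin{equation}\label{EqB}
R_1\leqslant\Phi_1+\Lg(1+\hat s_1).
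\end{equation}
Adding \eqref{EqA} for user $i$ and \eqref{EqB} for user $j$ proves \eqref{EqOut2}. Similarly,
\[
NR_1\leqslant I(W_1;\bs Y_1,\bs T_1|W_2)\leqslant\sum_kI(X_{1,k};Y_{1,k},T_{1,k}|X_{2,k})\leqslant N\Lg\big(1+w(s_1+u_1)\big).
\]
Together with \eqref{EqA}, this proves \eqref{EqOut1}.

\textbf{Splitting the Interference}: For $n_i>1$, define
\[
S'_{i,k}=\frac{n_iS_{i,k}-T_{i,k}}{\sqrt{n_i(n_i-1)}}=\sqrt{b_i-u_i}\,X_{i,k}+Z'_{i,k}.
\]
By \eqref{EqST}, $Z'_{i,k}$ is $\mathcal N(0,1)$ and is uncorrelated with $Z_{j,k}+\tilde Z_{i,k}$, the noise in $T_{i,k}$. Therefore, $\bs Z'_i$ is independent of the messages, of both feedback sequences, and of all the inputs. The pairs $(S_{i,k},T_{i,k})$ and $(S'_{i,k},T_{i,k})$ determine each other. For $n_i=1$, the signal $S_i'$ is omitted.

\textbf{Proof of \eqref{EqOut3}}: Let $\Theta_k=(T_1^{k-1},T_2^{k-1})$ and $\Theta=(\bs T_1,\bs T_2)$. The joint density of $(W_1,W_2,\Theta_k)$ is a function of $(W_1,\Theta_k)$ times a function of $(W_2,\Theta_k)$. Thus, the messages are conditionally independent given $\Theta_k$, and likewise given $\Theta$. It follows that $X_{1,k}$ and $X_{2,k}$ are conditionally independent given $\Theta_k$, and that
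\[
I(W_i;\Theta)=\sum_kI(X_{i,k};T_{i,k}|\Theta_k).
\]

Let $F_{i,k}$ be $\sqrt{b_i-u_i}\,X_{i,k}$ plus a new $\mathcal N(0,1)$ noise, independent of everything else. Let $\Psi_i=I(W_i;\bs S_i'|\Theta)$. Giving $(\bs F_1,\Theta)$ to receiver $1$ yields
\[
NR_1\leqslant I(W_1;\Theta)+I(W_1;\bs F_1|\Theta)+I(W_1,W_2;\bs Y_1|\bs F_1,\Theta)-I(W_2;\bs Y_1|W_1,\bs F_1,\Theta).
\]
The second term is $\Psi_1$. Given $(W_1,\Theta)$, the sequence $\bs Y_1$ is equivalent to $\bs S_2'$, so the subtracted term is $\Psi_2$ by conditional independence. The third term equals $h(\bs Y_1|\bs F_1,\Theta)-Nh(Z_1|Z_1+\tilde Z_2)$, which is at most
\[
\sum_kI(X_{1,k},X_{2,k};Y_{1,k}|F_{1,k},T_{1,k},T_{2,k},\Theta_k).
\]
Add the corresponding bound for user $2$, so that $\Psi_1$ and $\Psi_2$ cancel. Conditional independence and the chain rule then give
\[
N(R_1+R_2)\leqslant\sum_{i}\sum_kI(X_{1,k},X_{2,k};Y_{i,k},T_{j,k}|F_{i,k},T_{i,k},\Theta_k).
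\]

Conditional independence also gives
\[
\mathbb E\,\mathrm{Var}(X_{i,k}|\Theta_k)=\mathbb E\,\mathrm{Var}(X_{i,k}|\Theta_k,X_{j,k})\leqslant\mathbb E(X_{i,k}-\rho'X_{j,k})^2,
\]
whose time average is at most $w$. Gaussian evaluation therefore applies with independent inputs of variance $w$. The pair $(F_i,T_i)$ observes $X_i$ with total gain $b_i$, which leaves a variance of at most $1/(1+b_i)$. The ratio of the covariance determinant of $(Y_i,T_j)$ to that of its noise is then at most
\[
\frac{(\hat s_i+1+wb_j)(n_j+wb_j)-(1+wb_j)^2}{n_j-1}=1+wb_j+\hat s_i\nu_j=\overline D_i .
\]
This proves \eqref{EqOut3}.

\textbf{Proof of \eqref{EqOut4}}: Take $i=1$ and $n_1>1$. Let $F'_k$ be $\sqrt{1+u_2}\,X_{2,k}$ plus a new $\mathcal N(0,1)$ noise, and let $F_k=(S'_{2,k},F'_k)$. Then $F_k$ observes $X_{2,k}$ with total gain $1+b_2$, and its noise is independent of the messages, the inputs, $\bs S_1$ and $\bs T_1$.

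Give $(\bs T_1,\bs F)$ to receiver $2$. Let $h_0$ be the joint entropy of the noises in $(Y_{2,k},T_{1,k},F_k)$. Since $(W_2,T_1^{k-1})$ determines $X_2^k$, the chain rule gives
\begin{align*}
h(\bs Y_2,\bs T_1,\bs F|W_2)&=N\Phi_1+Nh_0,\\
h(\bs Y_2,\bs T_1,\bs F)&\leqslant\sum_k\big[h(F_k|F^{k-1},T_1^{k-1})+h(Y_{2,k},T_{1,k}|F_k)\big].
\end{align*}
Hence,
\begin{equation}\label{EqD}
N(R_2+\Phi_1)\leqslant\sum_kI(W_2;F_k|F^{k-1},T_1^{k-1})+\sum_kI(X_{1,k},X_{2,k};Y_{2,k},T_{1,k}|F_k).
\end{equation}
The first sum is at most
\begin{align*}
I(W_2;\bs F,\bs T_1)&\stackrel{(a)}{\leqslant}I(W_2;\bs S_2,\Theta|W_1)+I(W_2;\bs F'|\bs S_2,\Theta,W_1)\\
&\stackrel{(b)}{\leqslant}N\Phi_2+\sum_kI(X_{2,k};F'_k|S_{2,k})\\
&\leqslant N\Phi_2+N\Lg\Big(1+\frac{1+u_2}{1+b_2}\Big)=N\Phi_2+N\Lg(G_2/g_2).
\end{align*}
Here, $(a)$ holds because the messages are independent and $\bs S_2'$ is a function of $(\bs S_2,\bs T_2)$. In $(b)$, the first term is expanded by the chain rule. Given $W_1$ and the past, $T_{1,k}$ is a known signal plus independent noise, and $T_{2,k}$ is $S_{2,k}$ plus independent noise.

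The second sum in \eqref{EqD} is bounded by Gaussian evaluation. For Gaussian inputs, $\mathrm{Var}(X_2|F)=1/(2+b_2)=1-g_2$ and $I(X_1;Y_2,T_1|X_2)=\Lg(1+wb_1)$. Moreover, $Y_2$ and $Y_2-T_1$ observe $X_2$ with amplitudes $\sqrt{s_2}+\rho'\sqrt{b_1}$ and $\sqrt{s_2}$, in independent noises of variances $1+wb_1$ and $n_1-1$. The second sum is thus at most $N\Lg(\Delta)$, with
\[
\Delta=1+wb_1+(1-g_2)\big(\sqrt{s_2}+\rho\sqrt{b_1}\big)^2+e_2\frac{1+wb_1}{n_1-1}.
\]
The Cauchy--Schwarz inequality gives $(1-g_2)(\sqrt{s_2}+\rho\sqrt{b_1})^2\leqslant e_2/g_2+\rho^2b_1$. Since $\nu_1=1+(1+wb_1)/(n_1-1)$, it follows that $\Delta\leqslant(1+b_1+e_2\nu_1)/g_2$. Therefore,
\[
R_2+\Phi_1-\Phi_2\leqslant\Lg\Big(\frac{G_2}{g_2^2}(1+b_1+e_2\nu_1)\Big).
\]
Adding \eqref{EqA} and \eqref{EqB} proves \eqref{EqOut4} and completes the proof of Theorem~\ref{ThConv}.

\textbf{Proof of Theorem~\ref{ThConvPF}}: If $b_1=0$, take $x_1=w$ and use \eqref{EqOut1} and \eqref{EqA}. Otherwise, choose the time index uniformly, include it in $\mathcal G$, and define $x_1$ by
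\[
\Lg(1+b_1x_1)=I(X_1;S_1|\mathcal G).
\]
Since $\mathcal G$ determines $X_2$, Gaussian evaluation gives $x_1\leqslant w$. The second inequality in \eqref{EqG} and \eqref{EqA} for user $2$ give $r_2(1+b_1x_1)\leqslant M_2(\rho)$.

Given $\mathcal G$, a sufficient statistic of $(Y_1,S_1)$ for $X_1$ is
\[
O=X_1+\frac{\sqrt{s_1}Z_1+\sqrt{b_1}Z_2}{s_1+b_1}.
\]
Moreover, $S_1/\sqrt{b_1}$ is $O$ plus an independent Gaussian variable of variance $\frac1{b_1}-\frac1{s_1+b_1}$. The conditional entropy power inequality \cite[Ch.~2]{EK} states that $2^{2h(O+Z|\mathcal G)}\geqslant2^{2h(O|\mathcal G)}+2^{2h(Z)}$ for $Z$ independent of $(O,\mathcal G)$. Here it reads
\[
\frac{1+b_1x_1}{b_1}\geqslant\frac{2^{2I(X_1;O|\mathcal G)}}{s_1+b_1}+\frac1{b_1}-\frac1{s_1+b_1}.
\]
With the first inequality in \eqref{EqG}, this gives $r_1\leqslant1+(s_1+b_1)x_1$ and completes the proof.

\section{Proof of Theorem~\ref{ThGap}}\label{AppGap}
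Let $(R_1,R_2)$ satisfy \eqref{EqOut}, and write $M_i=M_i(\rho)$. It is shown below that $(r_1/4,r_2/4)$ satisfies \eqref{EqIn}. If both rates exceed one bit, the theorem follows from the first part of Theorem~\ref{ThAch}. Otherwise, it follows from the second part.

The proof uses $\frac12\leqslant g_i\leqslant1$, $e_i=g_i\hat s_i$, $1\leqslant G_i\leqslant\min(2,c_i)$, and
\begin{equation}\label{EqFacts}
M_i\leqslant(1+\rho)\Sigma_i,\qquad M_i\leqslant1+(1+\rho^2)s_i+2b_j,\qquad B_i\geqslant\frac{g_i(1+\hat s_i)}{2g_j}.
\end{equation}
By symmetry, take $i=1$ in \eqref{EqIn}.

\textbf{The bound \eqref{EqIn1}}: By \eqref{EqOut1}, $4C_1\geqslant1+s_1+u_1\geqslant r_1$ and $4\Sigma_1/(2g_2)\geqslant M_1\geqslant r_1$. Moreover, $E_1\geqslant c_1(1+b_2/2)+s_1/2\geqslant2g_2C_1$. Hence, $r_1\leqslant4\min(A_1,C_1)$.

\textbf{The bound \eqref{EqIn2}}: Since $E_1\geqslant\Sigma_1/2$, it holds that $\min(\Sigma_1,E_1)\geqslant M_1/4$. Then \eqref{EqFacts} and \eqref{EqOut2} give $16A_1B_2\geqslant M_1(1+\hat s_2)\geqslant r_1r_2$.

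\textbf{The bound \eqref{EqIn3}}: Define
\[
J_i=(2+u_j)(1+\hat s_i)+b_j,\qquad L_i=1+\hat s_i+\rho^2b_j<J_i .
\]
Since $D_i\geqslant g_iJ_i/(4g_j)$, it suffices to prove that $r_1r_2\leqslant J_1J_2$.

\underline{Case 1}: $L_i\geqslant J_i/n_i$ for both $i$. Then $n_1,n_2>1$, and
\[
\Big(1-\frac1{n_j}\Big)\overline D_i\leqslant1+wb_j+\hat s_i(1+u_j)\leqslant J_i-L_i\leqslant\Big(1-\frac1{n_i}\Big)J_i .
\]
Multiplying the two inequalities gives $\overline D_1\overline D_2\leqslant J_1J_2$, and \eqref{EqOut3} applies.

\underline{Case 2}: $L_i<J_i/n_i$ for some $i$, say $i=1$. Then $u_1J_1\geqslant b_1L_1$, so
\[
(2+u_1)J_1\geqslant2J_1+b_1L_1\geqslant1+(2+b_1)\hat s_1+2b_2+\rho^2b_1b_2\geqslant M_1 .
\]
The last step uses $s_1=(1+b_1)\hat s_1$ and $2\rho\sqrt{s_1b_2}\leqslant\hat s_1+\rho^2(1+b_1)b_2$. Since $J_2\geqslant(2+u_1)(1+\hat s_2)$, it follows that $J_1J_2\geqslant M_1(1+\hat s_2)$, and \eqref{EqOut2} applies.

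\textbf{The bound \eqref{EqIn4}}: Define
\[
\Pi=\frac{r_1^2r_2\,g_2^2}{1+\hat s_1},\qquad \Xi=c_1+\frac{b_1}2+c_1e_2=2g_1D_2 .
\]
By the last inequality in \eqref{EqFacts}, $r_1^2r_2\leqslant64A_1B_1D_2$ follows from
\begin{equation}\label{EqGoal}
\Pi\leqslant8\Sigma_1\Xi\qquad\text{and}\qquad\Pi\leqslant8E_1\Xi .
\end{equation}

Two converse bounds are available. By \eqref{EqOut1}, $r_1\leqslant(1+wb_1)(1+\hat s_1)$. Multiply this by \eqref{EqOut2}, and use $g_2^2(1+\hat s_2)\leqslant1+e_2$ and $1+wb_1\leqslant n_1(1+wu_1)$. For finite $n_1$, this gives
\begin{equation}\label{EqX}
\Pi\leqslant M_1\big[1+b_1+n_1e_2(1+wu_1)\big].
\end{equation}
For $n_1>1$, the bound \eqref{EqOut4} reads
\begin{equation}\label{EqY}
\Pi\leqslant M_1G_2\Big[1+b_1+\frac{e_2(1+wu_1)}{1-1/n_1}\Big].
\end{equation}

For the first inequality in \eqref{EqGoal}, use \eqref{EqX} if $n_1\leqslant3$ and \eqref{EqY} otherwise. In both cases,
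\[
\Pi\leqslant(1+\rho)\Sigma_1\big[2(1+b_1)+3e_2(1+wu_1)\big].
\]
Now $2(1+\rho)(1+b_1)\leqslant8(c_1+b_1/2)$. Also, $(1+\rho)w\leqslant32/27<4/3$, so $3(1+\rho)(1+wu_1)\leqslant6+4u_1\leqslant8c_1$. Hence, $\Pi\leqslant8\Sigma_1\Xi$.

For the second inequality, use \eqref{EqX} if $n_1\leqslant2$ and \eqref{EqY} otherwise. In both cases,
\[
\Pi\leqslant M_1G_2\big[1+b_1+2e_2(1+wu_1)\big].
\]
Let $E_0=c_1(1+b_2/2)+s_1/2$. Since $c_2+b_2/2=G_2(1+b_2/2)$ and $c_2\geqslant G_2$, it holds that $E_1\geqslant G_2E_0$. From $M_1\leqslant2\Sigma_1\leqslant4E_0$,
\[
M_1(1+b_1)\leqslant8E_0(c_1+b_1/2).
\]
Moreover, $(1+\rho^2)(1+wu_1)\leqslant2c_1$ and $1+u_1\leqslant c_1^2$. The second inequality in \eqref{EqFacts} therefore gives
\[
M_1(1+wu_1)\leqslant2c_1s_1+c_1^2(1+2b_2)\leqslant4c_1E_0 .
\]
Hence, $\Pi\leqslant8G_2E_0\Xi\leqslant8E_1\Xi$. This completes the proof of Theorem~\ref{ThGap}.

\section{Proof of Theorem~\ref{ThGapPF}}\label{AppGapPF}
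Let $(R_1,R_2)$ satisfy \eqref{EqOutPF}. The aim is to satisfy \eqref{EqPF} with $r_i/2$ in place of $r_i$. This suffices, because the value $1$ always satisfies the inequalities \eqref{EqPF}, so they also hold for $\max(1,r_i/2)$.

It may be assumed that $b_1,b_2>0$. Indeed, replace a vanishing $b_i$ by $\epsilon>0$, keep $\rho,x_1,x_2$, and lower the rates by $o(1)$ so that \eqref{EqOutPF} still holds. The parameters of the scheme lie in a compact set, since $v\geqslant1/(1+b_2)$, and \eqref{EqPF} is continuous in them. A limit point as $\epsilon\to0$ is then a valid choice.

Put $a_i=s_i/b_i$ and $z_i=b_ix_i$. Lowering $x_i$ if necessary, assume that
\begin{equation}\label{EqZ}
r_i=1+z_i+a_iz_i,\qquad z_i\leqslant wb_i,\qquad r_i(1+z_j)\leqslant M_i(\rho).
\end{equation}
For a number $\varrho\in[\frac13,\frac12]$ to be chosen later, define
\[
\kappa_1=\frac{2}{3(1-\varrho)}\in\Big[1,\frac43\Big],\qquad \kappa_2=\frac2{1+\varrho}\in\Big[\frac43,\frac32\Big],
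\]
\[
\zeta_1=\kappa_1z_1,\qquad \Omega=1+\zeta_2=\kappa_2(1+z_2),\qquad q_i=\zeta_i/b_i .
\]
The first lemma deals with \eqref{EqPF1} and \eqref{EqPF2}.

\begin{lemma}\label{LemOwn}
Assume that $q_1,q_2\leqslant1$. There exist admissible $p_1,p_2,v$ for which the right-hand sides of \eqref{EqPF1} and \eqref{EqPF2} are at least $r_1/2$ and $r_2/2$, except possibly when $\varrho>1/3$ and
\begin{equation}\label{EqBad}
z_1>4,\qquad z_2>2,\qquad a_2z_2>\tfrac53(1+z_2).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $y=b_2p_2$, $\omega=b_1p_1/(1+b_1p_1)$ and $\mu=z_1/(1+\zeta_1)\leqslant1/\kappa_1$. The values of $y$ and $v$ chosen below satisfy $y\leqslant\zeta_2$ and
\begin{equation}\label{EqAdm}
y\leqslant2\kappa_1-1,\qquad v(1+y)\leqslant2\kappa_1-1 .
\end{equation}
Set $\omega=\mu(1+y)/2$. Then $\omega\leqslant\zeta_1/(1+\zeta_1)$, so $p_1\leqslant q_1$. The right-hand side of \eqref{EqPF1} equals
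\[
(1+\zeta_1)\Big(1-v\omega+\frac{a_1\omega}{1+y}\Big)=1+\kappa_1z_1-\frac{v(1+y)z_1}{2}+\frac{a_1z_1}{2}\geqslant\frac{r_1}2 .
\]
It remains to treat user $2$. If $r_2\leqslant2\Omega$, take $y=0$ and $v=1$, which gives $\beta_2=\Omega\geqslant r_2/2$. From now on, assume that $r_2>2\Omega$, that is,
\begin{equation}\label{EqWeak}
a_2z_2>(2\kappa_2-1)(1+z_2)\geqslant\tfrac53(1+z_2).
\end{equation}
Take $v=(1+y)/\Omega$, so that $\beta_2=1$. The right-hand side of \eqref{EqPF2} is then $1+a_2\Gamma/2$, where
\[
\Gamma=\frac{2y\Omega}{1+y}-\mu y(1+y).
\]
Thus, it suffices to prove that
\begin{equation}\label{EqNeed}
a_2(\Gamma-z_2)\geqslant z_2-1 .
\end{equation}

\underline{Case 1}: $z_2\leqslant2$. By \eqref{EqWeak}, $a_2>5/2$. It is therefore enough that $\Gamma\geqslant z_2$ and $\Gamma\geqslant(7z_2-2)/5$. Take $1+y=\min(2,\sqrt\Omega)$, which satisfies \eqref{EqAdm}. Recall that $\mu\leqslant\frac32(1-\varrho)$.

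\underline{Case 1.1}: $\Omega\leqslant4$. Using $\sqrt\Omega\leqslant1+\Omega/4$ and $\frac34\Omega-1\geqslant z_2$,
\[
\Gamma=(2-\mu)(\Omega-\sqrt\Omega)\geqslant\frac{1+3\varrho}{2}\Big(\frac34\Omega-1\Big)\geqslant z_2 .
\]
Substituting $z_2=(1+\varrho)\Omega/2-1$ also gives
\[
\Gamma-\frac{7z_2-2}{5}\geqslant\frac{13-15\varrho}{10}-\frac{13-17\varrho}{40}\,\Omega\geqslant\frac{\varrho}{5}>0 .
\]

\underline{Case 1.2}: $\Omega>4$. Here $1+2\varrho<z_2\leqslant2$, so only $\Gamma\geqslant(7z_2-2)/5$ must be checked. Now
\[
\Gamma=\Omega-2\mu\geqslant\frac{2(1+z_2)}{1+\varrho}-3(1-\varrho),
\]
and the right-hand side is linear in $z_2$. At $z_2=1+2\varrho$ it equals $1+3\varrho\geqslant1+\frac{14}5\varrho$. At $z_2=2$ it equals $\frac6{1+\varrho}+3(1+\varrho)-6\geqslant6\sqrt2-6>\frac{12}5$. The required inequality holds at both ends, and hence in between.

\underline{Case 2}: $z_2>2$. Take $y=\frac{1+\varrho}{2(1-\varrho)}\in[1,\frac32]$, so that
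\[
2\kappa_1-1=\frac{4y-1}{3},\qquad 2\kappa_2-1=\frac{1+y}{y}.
\]
Since $\Omega>4$, the conditions \eqref{EqAdm} follow from $y\geqslant1$ and from $3(1+y)^2\leqslant4(4y-1)$, which holds on $[1,\frac73]$. A direct calculation gives
\[
\Gamma-z_2=\frac{y}{1+y}(1+z_2-\delta),\qquad \delta=\mu(1+y)^2-1-\frac1y .
\]
If $\delta\leqslant7/3$, then \eqref{EqWeak} yields
\[
a_2(\Gamma-z_2)\geqslant\frac{1+z_2}{z_2}\Big(z_2-\frac43\Big)=z_2-\frac13-\frac4{3z_2}\geqslant z_2-1,
\]
which is \eqref{EqNeed}. If $\varrho=1/3$, then $y=1$ and $\delta\leqslant2$. If $z_1\leqslant4$, then $\mu\leqslant12/(7+8y)$, and
\[
\delta\leqslant\frac{12(1+y)^2}{7+8y}-1-\frac1y\leqslant\frac{130}{57}<\frac73,
\]
because the middle expression increases with $y$. Only the exception in the statement remains.
\end{IEEEproof}

The second lemma shows that the exception cannot occur when both users have $z_i$ close to $b_i$.

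\begin{lemma}\label{LemExcl}
If $1+b_i<2(1+z_i)$ for both $i$, then \eqref{EqBad} is false.
\end{lemma}

\begin{IEEEproof}
Since $z_2\leqslant wb_2$, it holds that $(1+\rho^2)s_2\leqslant a_2(2b_2-z_2)$. With $b_i<1+2z_i$, this gives
\[
M_2(\rho)\leqslant1+2b_1+(1+\rho^2)s_2<3+4z_1+a_2(2+3z_2).
\]
Suppose that \eqref{EqBad} holds. Then $a_2z_2>5$ and $r_2>4$, and
\[
5r_2=5+5z_2+5a_2z_2>20+a_2(2+3z_2).
\]
Therefore,
\[
r_2(1+z_1)=5r_2+(z_1-4)r_2>4+4z_1+a_2(2+3z_2)>M_2(\rho),
\]
which contradicts \eqref{EqZ}.
\end{IEEEproof}

It remains to choose $\varrho$, $\rho_0$ and the labeling of the users. Write $M_i(x)=\Sigma_i+xH_i$, and note that
\begin{equation}\label{EqH}
|H_i|\leqslant\sqrt{\frac{b_j}{1+b_j}}\cdot2\sqrt{s_i(1+b_j)}\leqslant\sqrt{\frac{b_j}{1+b_j}}\;\Sigma_i .
\end{equation}
For both users, $1+\zeta_j\leqslant\kappa_2(1+z_j)$. By \eqref{EqZ}, the pair $(r_1/2,r_2/2)$ thus satisfies \eqref{EqPF3} as soon as
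\begin{equation}\label{EqTot}
M_i(\rho_0)\geqslant\frac{M_i(\rho)}{1+\varrho},\qquad i\in\{1,2\}.
\end{equation}

\underline{Case A}: $1+b_i\geqslant2(1+z_i)$ for some $i$. Label this user $2$, and take $\varrho=1/3$. Then $q_1\leqslant1-\rho^2$ and $q_2\leqslant3/4$, so $\rho_0=\rho/2$ is admissible. Moreover,
\[
M_i(\rho/2)-\tfrac34M_i(\rho)=\tfrac14(\Sigma_i-\rho H_i)\geqslant0 .
\]
Thus, \eqref{EqTot} holds, and Lemma~\ref{LemOwn} applies without exception.

In the remaining cases, $1+b_i<2(1+z_i)$ for both $i$. By Lemma~\ref{LemExcl}, Lemma~\ref{LemOwn} has no exception under either labeling. Let $\eta=\max_i\sqrt{b_i/(1+b_i)}$ and $\sigma=\eta\rho$.

\underline{Case B}: $\sigma\leqslant1/2$. Take $\varrho=\max(\sigma,1/3)$ and $\rho_0=0$. By \eqref{EqH}, $M_i(\rho)\leqslant(1+\varrho)\Sigma_i$, which is \eqref{EqTot}.

Suppose first that $1+b_i\leqslant\kappa_2(1+z_i)$ for both $i$. Then
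\[
\frac{\Sigma_i}{1+b_j}\geqslant\frac{M_i(\rho)}{2(1+z_j)}\geqslant\frac{r_i}2 .
\]
Treating interference as noise, that is, taking $p_i=q_i=v=1$ in Theorem~\ref{ThAchPF}, is then sufficient.

Otherwise, label the users so that $\kappa_2(1+z_2)\leqslant1+b_2$, which means that $q_2\leqslant1$. Also, $q_1\leqslant\kappa_1w\leqslant1$. Indeed, either $\varrho=1/3$ and $\kappa_1=1$, or $\varrho=\sigma\leqslant\rho$ and $\kappa_1w\leqslant\frac23(1+\varrho)\leqslant1$. Lemma~\ref{LemOwn} now applies.

\underline{Case C}: $\sigma>1/2$. Label the users so that $b_1\leqslant b_2$, and take $\varrho=1/2$, so that $\kappa_1=\kappa_2=4/3$. Let $\sigma_0=(4\sigma^2-1)/3>0$. Then
\[
1-q_1\geqslant1-\tfrac43w\geqslant\sigma_0 .
\]
Moreover, $1+z_2\leqslant1+wb_2=(1+b_2)(1-\sigma^2)$. This gives $b_2-\zeta_2\geqslant(1+b_2)\sigma_0$, that is, $1-q_2\geqslant\sigma_0/\eta^2$. Hence, $q_1,q_2\leqslant1$, and $\rho_0=\sigma_0/\eta$ is admissible. Finally,
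\[
M_i(\rho_0)-\frac23M_i(\rho)=\frac13\Big(\Sigma_i-(1+2\sigma-4\sigma^2)\frac{H_i}{\eta}\Big)\geqslant0,
\]
by \eqref{EqH} and because $|1+2\sigma-4\sigma^2|\leqslant1$ on $[\frac12,1]$. Thus, \eqref{EqTot} holds, and Lemma~\ref{LemOwn} applies.

This completes the proof of Theorem~\ref{ThGapPF}.

\end{document}
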